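\documentclass[12pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath}
\usepackage{amssymb}
\def\Nr{{\mathbb N}}
\def\Qr{{\mathbb Q}}
\def\Rr{{\mathbb R}}
\def\Ac{{\mathcal{A}}}
\def\Pc{{\mathcal{P}}}
\def\Sc{{\mathcal{S}}}
\def\one{{\rm \bf 1}}
\def\dist{\operatorname{dist}}
\def\cl{\operatorname{cl}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Monetary Utility Functions on $C_b(X)$ beyond Polish Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $K$-analytic spaces $X$ on which every concave monetary utility function with the Fatou property is represented by sigma additive probabilities. Among Souslin spaces these are exactly the hereditarily Baire spaces, and among metrisable Borel spaces exactly the Polish spaces.
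\end{abstract}
\maketitle

\section{Notation and Main Results}

Throughout, $X$ is a nonempty completely regular Hausdorff space and $C_b(X)$ is the space of bounded continuous real functions on $X$, with the supremum norm. A zero set is a set $\{f=0\}$ with $f\in C_b(X)$. The zero sets generate the Baire sigma algebra. We write $\Pc(X)$ for the sigma additive probabilities on this sigma algebra and $\Pc_t(X)$ for the Radon probabilities. The space $X$ is hereditarily Baire if Baire's category theorem holds in each closed subspace.

A Souslin space is a continuous image of a Polish space. More generally, $X$ is $K$-analytic if it is the union of compact sets $K(\sigma)$, $\sigma\in\Nr^\Nr$, such that $\{\sigma\mid K(\sigma)\subset U\}$ is open whenever $U$ is open. This class contains the Souslin spaces, the sigma compact spaces and the Lindel\"of \v Cech complete spaces. Its members are Lindel\"of, hence normal. See \cite{Eng} and \cite{RJ} for these notions.

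\begin{definition}
A concave monetary utility function is a concave nondecreasing function $u\colon C_b(X)\rightarrow\Rr$ with $u(f+a)=u(f)+a$ for $a\in\Rr$. Its conjugate is
$$c(\mu)=\sup\{u(g)-\mu(g)\mid g\in C_b(X)\}.$$
\begin{enumerate}
\item It is coherent if it is positively homogeneous.
\item It has the Fatou property if $u(f_n)\downarrow u(f)$ whenever $f_n\downarrow f\in C_b(X)$ pointwise.
\item It has the strong Fatou property if $u(f)\ge\limsup_n u(f_n)$ whenever $(f_n)_n$ is uniformly bounded and tends pointwise to $f\in C_b(X)$.
\end{enumerate}
The space $X$ has the representation property if every concave monetary utility function with the Fatou property satisfies
$$u(f)=\inf\{\mu(f)+c(\mu)\mid \mu\in\Pc(X)\}\quad\text{for all }f\in C_b(X).$$
\end{definition}

For coherent $u$ we have $c(\mu)=0$ if $\mu\ge u$ on $C_b(X)$, and $c(\mu)=+\infty$ otherwise. Delbaen \cite{D1} proved that Polish spaces have the representation property. We will see that the following condition decides how far his theorem extends.

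\begin{definition}
The space $X$ satisfies {\rm (Z)} if no nonempty closed subspace $E$ is the union of countably many nowhere dense zero sets of $E$.
\end{definition}

\begin{remark}\label{rem-Z}{\rm
Hereditarily Baire spaces satisfy (Z). The converse holds when every closed set is a zero set, because the closure of an open meagre subset of a closed subspace is meagre in itself. This covers the metrisable spaces and the Souslin spaces. In general (Z) is strictly weaker, see Remark \ref{rem-box}.
}\end{remark}

Our main result is a dichotomy. Either the representation always holds, or it can fail so badly that not one sigma additive probability is available.

\begin{theorem}\label{main}
For a $K$-analytic space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ satisfies {\rm (Z)}.
\item Every concave monetary utility function with the Fatou property satisfies $u(f)=\inf\{\mu(f)+c(\mu)\mid\mu\in\Pc_t(X)\}$ for all $f\in C_b(X)$.
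\item $X$ has the representation property.
\item For every coherent $u$ with the strong Fatou property there is at least one $\mu\in\Pc(X)$ with $\mu\ge u$.
\end{enumerate}
In particular a Souslin space has the representation property if and only if it is hereditarily Baire.
\end{theorem}

The proof in \cite{D1} shows that each compact subset of $\beta X\setminus X$ is null for a generic element of the dual set. It then uses that countably many such sets cover $\beta X\setminus X$. We keep the first step. The second is only available for \v Cech complete spaces, and replacing it is the main task of this paper.

For metrisable spaces we can also say what happens without $K$-analyticity. Outer measure is denoted by $\mu^*$.

\begin{theorem}\label{metric}
Let $X$ be metrisable.
\begin{enumerate}
\item If $X$ has the representation property, it is separable and hereditarily Baire.
\item A Borel subset of a complete metric space, or a coanalytic subset of a Polish space, has the representation property if and only if it is Polish.
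\item An arbitrary subset $X$ of a compact metric space $K$ has the representation property if and only if the following holds. Whenever a weak$^*$ compact convex set $\Sc\subset\Pc(K)$ contains, for each $G_\delta$ set $G\supset X$, a measure carried by $G$, it contains a measure with $\mu^*(X)=1$.
\end{enumerate}
\end{theorem}

For example, the representation holds on the unit ball of $\ell^1$ with the weak topology, which is not metrisable. It fails on $\Qr$, on a separable infinite dimensional Banach space with the weak topology, and on the c\`adl\`ag paths with the Meyer--Zheng topology.

Section 2 contains two results on $K$-analytic spaces. From these we derive the representation in section 3. Section 4 constructs the utility function needed for the converse. Section 5 treats quasi-concave functions and examples. In section 6 we prove Theorem \ref{metric} and show that $K$-analyticity cannot be omitted from Theorem \ref{main}.

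Let us describe the earlier work. Cheridito, Kupper and Tangpi \cite{CKT} represent functionals that are continuous in the opposite direction, which is a stronger hypothesis. On Polish spaces Delbaen \cite{D2} extended his theorem to convex increasing functionals. Nendel \cite{N} then showed, again on Polish spaces, that a monotone functional which is continuous from below is lower semi continuous in the mixed topology. Nendel and Righi \cite{NR} work on completely regular spaces, but with law invariant functionals. They also observe, in their Remark 2.4, that the theorem of \cite{N} fails on every space that is not a Prohorov space. Some of these spaces are covered by Theorem \ref{main}. Part (2) of Theorem \ref{metric} is an analogue of the theorem of Preiss \cite{Preiss} that a coanalytic Prohorov subspace of a Polish space is Polish.

\section{Some results on $K$-analytic spaces}

We identify $C_b(X)$ with $C(\beta X)$, where $\beta X$ is the Stone--\v Cech compactification, and we put $Y=\beta X\setminus X$. In this section and the next, a bar denotes closure in $\beta X$ and $\cl$ denotes closure in $X$. The elements of $\Pc(\beta X)$ are regarded as Radon measures, and $\Pc(\beta X)$ carries the weak$^*$ topology. For closed $F$ the function $\mu\mapsto\mu(F)$ is upper semi continuous. The set $\Pc_t(X)$ consists of those measures that are carried by a sigma compact subset of $X$.

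The letters $r,s,t$ stand for finite sequences of natural numbers. We write $sn$ for $s$ followed by $n$, $\sigma|k$ for the first $k$ terms of $\sigma$, and $t\succeq s$ if $t$ extends $s$. In this section $X$ is $K$-analytic. We put
$$X_s=\bigcup_{\sigma\succeq s}K(\sigma),\qquad A_s=\overline{X_s}.$$
Then $X_\emptyset=X$ and $X_s=\bigcup_nX_{sn}$. The continuity condition on $K(\cdot)$ gives $\bigcap_kA_{\sigma|k}=K(\sigma)$.

The first lemma adapts the proof of Choquet's capacitability theorem to countably many constraints.

\begin{lemma}\label{cap}
Let $\Sc\subset\Pc(\beta X)$ be compact. Suppose that for every Baire set $D$ of $\beta X$ containing $X$ there is $\mu\in\Sc$ with $\mu(D)=1$. Then $\Sc\cap\Pc_t(X)\neq\emptyset$.
\end{lemma}
{\bf Proof } Call a sequence $(T_j)_{j\ge1}$ of subsets of $\beta X$ good if for all Baire sets $D_j\supset T_j$ there is $\mu\in\Sc$ with $\mu(D_j)>1-2^{-j}$ for every $j$. By hypothesis $(X,X,\ldots)$ is good.

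Let $(T_j)_j$ be good and let one term $T_i$ be the increasing union of sets $T^n$. We claim that for some $n$ the sequence stays good when $T_i$ is replaced by $T^n$. If not, let $(D^n_j)_j$ be Baire sets witnessing the failure for $n$. Put $D_j=\bigcap_nD_j^n$ for $j\ne i$, and $D_i=\bigcup_n\bigcap_{m\ge n}D^m_i$. Then $D_j\supset T_j$ for all $j$, so some $\mu\in\Sc$ has $\mu(D_j)>1-2^{-j}$ for all $j$. For large $n$ we get $\mu(D^n_j)>1-2^{-j}$ for all $j$, a contradiction.

Let $X^s$ be the union of the sets $X_t$, where $t$ has the same length as $s$ and $t\le s$ termwise. Then $X^s$ is the increasing union of the sets $X^{sn}$. Apply the claim repeatedly, returning to each index infinitely often. We obtain $\sigma_1,\sigma_2,\ldots\in\Nr^\Nr$ such that, for every $k$, there is a good sequence whose $j$-th term lies in $X^{\sigma_j|k}$ for all $j\le k$. Consequently the closed sets
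$$\{\mu\in\Sc\mid \mu(Z)\ge1-2^{-j}\},\qquad j,k\ge1,\quad Z\supset X^{\sigma_j|k}\text{ a zero set of }\beta X,$$
have the finite intersection property. Let $\mu$ belong to all of them. By regularity $\mu(\overline{X^{\sigma_j|k}})\ge1-2^{-j}$. Hence the compact set $C_j=\bigcap_k\overline{X^{\sigma_j|k}}$ has measure at least $1-2^{-j}$. Finally $\overline{X^{\sigma_j|k}}$ is the finite union of the $A_t$ with $t\le\sigma_j|k$. By K\"onig's lemma each point of $C_j$ lies in $K(\tau)$ for some $\tau\le\sigma_j$. So $C_j\subset X$.\qed

\medskip
The next result is where (Z) is used. Building a meagre closed subspace along a tree is an idea of Hurewicz \cite{Hur}, developed further in \cite{KLW}. Those arguments use convergent sequences, which $X$ need not have. The compact sets $K(\sigma)$ will serve as limits instead.

\begin{proposition}\label{tree}
Suppose that $X$ satisfies {\rm (Z)}. Let $\rho\colon\beta X\rightarrow[0,1]^\Nr$ be continuous and put $\widehat X=\rho^{-1}(\rho(X))$. Let $(L_s)_s$ be closed subsets of $\beta X$ such that
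\begin{enumerate}
\item $L_s\cap X$ is dense in $L_s$ for every $s$,
\item $L_s=\overline{\bigcup_nL_{sn}}$ for every $s$,
\item $\bigcap_kL_{\sigma|k}$ is disjoint from $\widehat X$ for every $\sigma\in\Nr^\Nr$.
\end{enumerate}
Then $L_\emptyset=\emptyset$.
\end{proposition}
{\bf Proof } Suppose that $L_\emptyset\ne\emptyset$. A system with root $s$ is a family $(M_t)_{t\succeq s}$ of closed subsets of $X$ with $M_t\subset L_t$ and $M_t=\cl\bigcup_nM_{tn}$. If $M_s$ is nonempty we call it an $s$-set. By (1) and (2), $L_\emptyset\cap X$ is an $\emptyset$-set. Every $s$-set contains an $sn$-set for some $n$. If $(M_t)_t$ is a system and $W\subset X$ is open, then $(\cl(M_t\cap W))_t$ is a system as well.

\smallskip
{\it Step 1. Let $F\subset X$ be closed. If every zero set $Z\supset F$ of $X$ contains an $s$-set, then so does $F$.}

For such a $Z$, consider all systems with root $s$ whose members lie in $Z$. Let $M_t(Z)$ be the closure in $X$ of the union of their members with index $t$. Then $(M_t(Z))_{t\succeq s}$ is a system, it increases with $Z$, and $M_s(Z)\neq\emptyset$. Put $M_t=\bigcap_ZM_t(Z)$. The zero sets containing $F$ are stable under countable intersections, and their intersection is $F$. Since $X$ is Lindel\"of, we get $\emptyset\ne M_s\subset F$.

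Clearly $M_{tn}\subset M_t\subset L_t$. Let $W$ be a closed neighbourhood of a point of $M_t$. For each $Z$ there is $n$ with $W\cap M_{tn}(Z)\neq\emptyset$. One $n$ works for all $Z$: if each $n$ failed for some $Z_n$, then all $n$ would fail for $\bigcap_nZ_n$. For this $n$ the Lindel\"of property gives $W\cap M_{tn}\neq\emptyset$. So $(M_t)_t$ is a system.

\smallskip
{\it Step 2. For every $s$-set $E$ there is $\sigma$ such that each of the sets $E\cap A_{\sigma|k}$ contains an $s$-set.}

Call a subset of $E$ thin if it is covered by countably many nowhere dense zero sets of $E$. By (Z), $E$ is not thin. Since $X_t=\bigcup_nX_{tn}$, we can choose $\sigma$ term by term so that no $E\cap X_{\sigma|k}$ is thin. If $Z$ is a zero set of $X$ containing $E\cap A_{\sigma|k}$, then $Z\cap E$ has nonempty interior in $E$. So there is an open $W$ with $\emptyset\neq E\cap W\subset Z$, and $Z$ contains the $s$-set $\cl(E\cap W)$. Now apply Step 1.

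\smallskip
{\it Step 3. The contradiction.}

Start with $s(\emptyset)=\emptyset$ and $E_\emptyset=L_\emptyset\cap X$. Given an $s(r)$-set $E_r$, Step 2 provides $\sigma_r\in\Nr^\Nr$ and, for each $k$, a one term extension $s(rk)$ of $s(r)$ and an $s(rk)$-set
$$E_{rk}\subset E_r\cap A_{\sigma_r|k}.$$
Put $C_r=\overline{E_r}\subset L_{s(r)}$. For $\tau\in\Nr^\Nr$ the set $C_\tau=\bigcap_kC_{\tau|k}$ is nonempty, and by (3) it is disjoint from $\widehat X$. Put $T_r=\bigcup_{\tau\succeq r}C_\tau\subset C_r$. We have $T_r=\bigcup_kT_{rk}$, and $T_{rj}\subset A_{\sigma_r|k}$ for $j\ge k$. Therefore
$$\overline{T_r}\subset K(\sigma_r)\cup\bigcup_k\overline{T_{rk}}.$$
By induction, a point of $\overline{T_\emptyset}$ that lies in no $K(\sigma_r)$ belongs to some $C_\tau$. Hence $\overline{T_\emptyset}\cap X$ is covered by the countably many sets $Z_r=\rho^{-1}(\rho(K(\sigma_r)))$. These are zero sets of $\beta X$ and they are contained in $\widehat X$.

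By compactness and Zorn's lemma there is a minimal closed set $C\subset\overline{T_\emptyset}$ meeting every $C_r$. If an open set $W$ meets $C$, then $C\setminus W$ misses some $C_r$, that is, $C\cap C_r\subset W$. The compact set $C\cap C_r$ meets every $A_{\sigma_r|k}$, so it meets $K(\sigma_r)\subset X$. It also meets $C_\tau$ for $\tau\succeq r$. Thus both $C\cap X$ and $C\setminus\widehat X$ are dense in $C$. It follows that each $Z_r\cap C$ is nowhere dense in $C$, and then that $Z_r\cap C\cap X$ is nowhere dense in $C\cap X$. So the nonempty closed subspace $C\cap X$ violates (Z).\qed

\section{Concave monetary utility functions}

A concave monetary utility function $u$ is norm continuous. Classical duality therefore gives
$$u(g)=\min\{\mu(g)+c(\mu)\mid\mu\in\Pc(\beta X)\},$$
where $c$ is convex, lower semi continuous and bounded below by $u(0)$.

Let $\Sc\subset\Pc(\beta X)$ be nonempty and compact. We say that a property holds for generic $\mu$ if it holds outside a meagre subset of $\Sc$. A set $T\subset\beta X$ is negligible if $\mu^*(T)=0$ for generic $\mu$. The negligible sets form a sigma ideal. We call $\Sc$ admissible if every compact subset of $Y$ is negligible.

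The following lemma is Delbaen's density argument \cite[sections 3 and 5]{D1}, in the form that we need.

\begin{lemma}\label{adm}
Let $X$ be Lindel\"of and let $u$ have the Fatou property. For $f\in C_b(X)$ and $b>u(f)$, the compact convex set
$$\Sc=\{\mu\in\Pc(\beta X)\mid\mu(f)+c(\mu)\le b\}$$
is admissible.
\end{lemma}
{\bf Proof } Let $M\subset Y$ be compact. For each $x\in X$ there is a continuous function from $\beta X$ to $[0,1]$ that equals $1$ on $M$ and vanishes near $x$. Using the Lindel\"of property and taking finite minima, we find $\phi_n\in C(\beta X)$ with $\phi_n\ge\one_M$ and $\phi_n\downarrow0$ on $X$. Put $c_M(\mu)=c(\mu)+\mu(M)$. For every $g$,
$$u(g)\le\inf_\mu\,(\mu(g)+c_M(\mu))\le u(g+\phi_n)\rightarrow u(g).$$
Extended by $+\infty$ outside $\Pc(\beta X)$, the convex functions $c_M$ and $c$ thus have the same Fenchel transform. Both are bounded below, so $c$ is the lower semi continuous envelope of $c_M$.

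Let $\mu_0(f)+c(\mu_0)<b$. There is a net $\mu_i\rightarrow\mu_0$ with $c(\mu_i)+\mu_i(M)\rightarrow c(\mu_0)$. Since $\liminf c(\mu_i)\ge c(\mu_0)$, we get $\mu_i(M)\rightarrow0$ and $c(\mu_i)\rightarrow c(\mu_0)$. In particular $\mu_i\in\Sc$ eventually. Such measures $\mu_0$ exist, and by convexity they are dense in $\Sc$. So for each $\epsilon>0$ the open set $\{\mu\in\Sc\mid\mu(M)<\epsilon\}$ is dense in $\Sc$.\qed

\medskip
For $T\subset\beta X$ let $L(T)$ be the closed set of those points that have no open neighbourhood $W$ for which $T\cap W$ is negligible. Clearly $L(T)\subset\overline T$.

\begin{lemma}\label{supp}
The set $T\setminus L(T)$ is negligible.
\end{lemma}
{\bf Proof } Put $O=\beta X\setminus L(T)$. For compact $C\subset O$, a finite cover shows that $T\cap C$ is negligible. Fix $\epsilon>0$ and a nonempty open $V\subset\Sc$, and let $m=\sup_{\mu\in V}\mu(O)$. There is a continuous $g\colon\beta X\rightarrow[0,1]$ with compact support $C\subset O$ such that the open set $V'=\{\mu\in V\mid\mu(g)>m-\epsilon\}$ is nonempty. On $V'$ we have $\mu(O\setminus C)<\epsilon$. Hence $\mu^*(T\cap O)<\epsilon$ outside a meagre subset of $V'$.

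A maximal disjoint family of such sets $V'$ has dense union, and a union of meagre subsets of disjoint open sets is meagre. So $\mu^*(T\cap O)<\epsilon$ for generic $\mu$.\qed

\begin{proposition}\label{baire}
Let $X$ be $K$-analytic and satisfy {\rm (Z)}. If $\Sc$ is admissible, then every Baire set $B$ of $\beta X$ that is contained in $Y$ is negligible.
\end{proposition}
{\bf Proof } We may assume that $B\ne\emptyset$. A Baire set depends on countably many continuous functions. So $B=\rho^{-1}(B')$, with $\rho\colon\beta X\rightarrow[0,1]^\Nr$ continuous and $B'$ Borel. Since $B\cap X=\emptyset$, the set $B$ is disjoint from $\rho^{-1}(\rho(X))$. Let $h$ map $\Nr^\Nr$ continuously onto $B'$ and put
$$B_s=\rho^{-1}\big(h(\{\sigma\mid\sigma\succeq s\})\big),\qquad L_s=L(B_s).$$
We check the three hypotheses of Proposition \ref{tree}.

If an open set $W$ meets $L_s$, then $W\cap B_s$ is not negligible. By Lemma \ref{supp} the compact set $\overline W\cap L_s$ is not negligible either, so it meets $X$. Since $\beta X$ is regular, this gives (1).

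Clearly $L_{sn}\subset L_s$. If an open set $W$ misses every $L_{sn}$, then $W\cap B_s=\bigcup_n(W\cap B_{sn})$ is negligible by Lemma \ref{supp}. So $W$ misses $L_s$, which gives (2).

Finally, continuity of $h$ gives $\bigcap_kL_{\sigma|k}\subset\rho^{-1}(h(\sigma))\subset B$, and (3) follows.

Hence $L(B)=L_\emptyset=\emptyset$, and $B$ is negligible by Lemma \ref{supp}.\qed

\medskip
{\bf Proof of the main theorem, (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) } Assume (Z). Let $u$ have the Fatou property and let $b>u(f)$. The set $\Sc$ of Lemma \ref{adm} is admissible. By Proposition \ref{baire}, each Baire set containing $X$ has measure one for generic $\mu$. Since $\Sc$ is compact, such measures exist. Lemma \ref{cap} gives $\mu\in\Pc_t(X)$ with $\mu(f)+c(\mu)\le b$. Letting $b\downarrow u(f)$ proves (2). The implication (2)$\Rightarrow$(3) is clear. The strong Fatou property implies the Fatou property, so (3) implies (4).\qed

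\section{A utility function without sigma additive probabilities}

The following proposition gives (4)$\Rightarrow$(1). Together with Remark \ref{rem-Z} it completes the proof of Theorem \ref{main}. It does not use $K$-analyticity.

\begin{proposition}\label{counter}
Let $X$ be normal and suppose that {\rm (Z)} fails. Then there is a coherent $u$ with the strong Fatou property such that no $\mu\in\Pc(X)$ satisfies $\mu\ge u$.
\end{proposition}
{\bf Proof } Let $E$ be a nonempty closed set violating (Z). By Tietze's theorem there are continuous $\psi_k\colon X\rightarrow[0,1]$ such that the sets $E\cap\{\psi_k=0\}$ are nowhere dense in $E$ and cover $E$. The sets
$$D_k=\{x\in E\mid\psi_1(x)\cdots\psi_k(x)>0\}$$
are dense in $E$ and decrease to the empty set. Choose $\epsilon_1,\epsilon_2,\ldots>0$ successively so that for each $k$ there is a point $x_k\in E$ with $\psi_j(x_k)>\epsilon_j$ for all $j\le k$. The functions
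$$\phi_m=\min(1,\psi_1/\epsilon_1,\ldots,\psi_m/\epsilon_m)$$
decrease, tend to $0$ on $E$, and satisfy $\phi_m(x_n)=1$ for $n\ge m$. For $a=n+\lambda$ with $n\in\Nr$ and $0\le\lambda<1$, put
$$\gamma_a(f)=(1-\lambda)f(x_n)+\lambda f(x_{n+1}).$$
This is continuous in $a\in[1,\infty)$, and $\gamma_a(\phi_m)=1$ for $a\ge m$. For $x\in D_k$ we define
$$\ell_{k,x}(f)=\frac12f(x)+\sum_{j=1}^k2^{-j-1}\gamma_{1/\psi_j(x)}(f),\qquad u_k(f)=\inf_{x\in D_k}\ell_{k,x}(f).$$
The map $x\mapsto\ell_{k,x}(f)$ is continuous on $D_k$, and $D_{k+1}$ is dense in $D_k$. Therefore $|u_{k+1}(f)-u_k(f)|\le2^{-k-2}\Vert f\Vert$. So $u=\lim_ku_k$ exists, uniformly on bounded sets. Each $\ell_{k,x}$ is a finitely supported positive measure of mass $1-2^{-k-1}$. Hence $u$ is a coherent monetary utility function. Each $u_k$ is upper semi continuous for pointwise convergence, and so $u$ has the strong Fatou property.

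Suppose that $\mu\in\Pc(X)$ and $\mu\ge u$. If $g$ vanishes on $E$, then $u(\pm g)=0$ and so $\mu(g)=0$. By Urysohn's lemma every zero set disjoint from $E$ is $\mu$-null. Let $(g_n)_n$ be a decreasing sequence of nonnegative elements of $C_b(X)$ that tends to $0$ on $E$. For $\epsilon>0$, the set $\{\inf_ng_n\ge\epsilon\}$ is a zero set disjoint from $E$. Hence $\mu(g_n)\rightarrow0$.

We use this twice. First we choose integers $m_j$ with $\mu(\phi_{m_j})<2^{-2j-2}$. The functions $\theta_J=\min(1,m_1\psi_1,\ldots,m_J\psi_J)$ also decrease and tend to $0$ on $E$, so we can fix $J$ with $\mu(\theta_J)<1/4$. Then
$$f=2\theta_J+\sum_{j=1}^J2^{j+1}\phi_{m_j}$$
is nonnegative and $\mu(f)<1$. Let $k\ge J$ and $x\in D_k$. If $\theta_J(x)=1$, then $\frac12f(x)\ge1$. Otherwise $1/\psi_j(x)>m_j$ for some $j\le J$, and then $2^{-j-1}\gamma_{1/\psi_j(x)}(f)\ge1$. In both cases $\ell_{k,x}(f)\ge1$. So $u(f)\ge1>\mu(f)$, a contradiction.\qed

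\section{Extension to quasi-concave functions and examples}

The monetary property is not essential.

\begin{corollary}
Let $X$ be $K$-analytic and satisfy {\rm (Z)}. Let $U\colon C_b(X)\rightarrow[-\infty,+\infty]$ be nondecreasing and quasi-concave, with $U(f_n)\downarrow U(f)$ whenever $f_n\downarrow f\in C_b(X)$ pointwise. Then $U$ is upper semi continuous for the weak topology defined by the Radon measures on $X$.
\end{corollary}
{\bf Proof } We show that $\Ac=\{U\ge b\}$ is weakly closed. We may assume that $\emptyset\neq\Ac\neq C_b(X)$. This set is convex, upward closed, and stable under limits of decreasing sequences in $C_b(X)$. Hence $u(f)=\max\{a\mid f-a\in\Ac\}$ is a concave monetary utility function with the Fatou property, and $\Ac=\{u\ge0\}$. By Theorem \ref{main}, $\Ac$ is an intersection of half spaces $\{f\mid\mu(f)+c(\mu)\ge0\}$ with $\mu\in\Pc_t(X)$.\qed

\medskip
Taking $U(f)=-F(-f)$ and applying the Fenchel--Moreau theorem, we see that the representation of convex increasing functionals $F$ in \cite{D2} and \cite{N} also holds on all these spaces.

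\begin{remark}{\rm
The closed unit ball of a separable Banach space is a Souslin space in the weak topology. By \cite{EW} it is hereditarily Baire exactly when the Banach space has the point of continuity property. This is therefore the exact condition for the representation property of the ball. It holds for $\ell^1$ and fails for $c_0$ and $L^1[0,1]$.

The whole space, if infinite dimensional, is the union of the balls of radius $n$. These are weakly closed and nowhere dense, so the representation fails. It also fails for the c\`adl\`ag paths on $[0,\infty)$ with local convergence in measure (the Meyer--Zheng topology). There the sets $\{\omega\mid\sup_{a<1}|\omega(a)|\le n\}$ are closed and nowhere dense, and they cover the space.
}\end{remark}

\begin{remark}{\rm
Let $X=\Nr\cup\{\infty\}$, where the integers are isolated and the neighbourhoods of $\infty$ are the complements of the subsets of $\Nr$ of density zero. This space is countable and hereditarily Baire, so it has the representation property. It is also a classical example of a space that is not Prohorov: its compact sets are finite, while the uniform distributions on $\{1,\ldots,n\}$ tend to the Dirac measure at $\infty$. By \cite[Remark 2.4]{NR} the theorem of \cite{N} fails on $X$. So concavity plays a real role in Theorem \ref{main}.
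}\end{remark}

\begin{remark}\label{rem-box}{\rm
A space with the representation property can be meagre in itself. Let $K_n$ be the set of $x\in[0,\omega_1]^\Nr$ with $x_j=\omega_1$ for all $j>n$, and give $X=\bigcup_nK_n$ the box topology. The sets $K_n$ are compact and nowhere dense. Each open set containing $K_n$ contains a set $\{x\mid x_j>\alpha_j\text{ for }j>n\}$ with countable ordinals $\alpha_j$. Hence each $G_\delta$ set containing $K_n$ is a neighbourhood of $K_n$.

Let a closed set $E$ meet $K_n$ and be the union of zero sets $Z_k$ of $E$. Baire's theorem gives an index $k$, a point $x\in E\cap K_n$ and a closed neighbourhood $W$ of $x$ with $W\cap E\cap K_n\subset Z_k$. The $F_\sigma$ set $(W\cap E)\setminus Z_k$ misses $K_n$, so it misses a neighbourhood of $x$. Thus $Z_k$ has nonempty interior in $E$, and (Z) holds.
}\end{remark}

\section{The case of metrisable spaces}

We use two theorems of Hurewicz, see \cite{Hur} and \cite[section 21.F]{Kechris}. A separable metrisable space that is not hereditarily Baire contains a nonempty closed countable set without isolated points. A hereditarily Baire coanalytic subset of a Polish space is Polish.

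\medskip
{\bf Proof of Theorem \ref{metric}, (1) and (2) } If $X$ has the representation property, it is hereditarily Baire by Proposition \ref{counter} and Remark \ref{rem-Z}. Suppose that $X$ is not separable. Then it contains a closed discrete set $E$ of cardinality $\aleph_1$. As in the known examples on measurable spaces (compare \cite[Example 3.6]{DKN}), we use an essential infimum:
$$u(f)=\sup\{a\mid \{x\in E\mid f(x)<a\}\text{ is countable}\}.$$
This function is coherent and has the strong Fatou property. Let $\mu\in\Pc(X)$ satisfy $\mu\ge u$. If $F\subset E$ has countable complement in $E$, the function $-\min(1,\dist(\cdot,F))$ shows that $\mu(F)=1$. All subsets of $E$ are closed. So $\mu$ is a sigma additive probability on all subsets of $E$ that vanishes on points. By Ulam's theorem this is impossible for a set of cardinality $\aleph_1$. This proves (1).

A separable Borel subset of a complete metric space is Borel in its closure, which is Polish. So (2) follows from (1), the second theorem of Hurewicz, and the Polish case of Theorem \ref{main}.\qed

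\medskip
Now let $X$ be a subset of a compact metric space $K$. The letter $G$ will denote $G_\delta$ subsets of $K$ containing $X$. For a compact convex $\Sc\subset\Pc(K)$ put $\Sc^G=\{\mu\in\Sc\mid\mu(G)=1\}$.

Suppose that every $\Sc^G$ is nonempty. Fix a countable base of $\Pc(K)$. For each basic open set that misses some $\Sc^G$ choose one such $G$, and let $G_0$ be the intersection of the chosen sets. Then $\Sc^{G\cap G_0}$ is dense in $\Sc^{G_0}$ for all $G$. After replacing $\Sc$ by the closure of $\Sc^{G_0}$, we may therefore assume that
\begin{equation}\label{dense}
\Sc^G\text{ is dense in }\Sc\text{ for every }G.
\end{equation}

{\bf Proof of Theorem \ref{metric}, (3) } Assume the condition. Let $u$ have the Fatou property, let $b>u(f)$, and let $\Sc\subset\Pc(\beta X)$ be the admissible set of Lemma \ref{adm}. The inclusion of $X$ extends to a continuous map $q\colon\beta X\rightarrow K$, which sends $Y$ into $K\setminus X$. Each set $q^{-1}(K\setminus G)$ is a sigma compact subset of $Y$, so it is negligible. The condition thus applies to the image of $\Sc$ under $q$. We get $\mu\in\Sc$ whose image gives outer measure one to $X$. For compact $M\subset Y$ the set $q(M)$ misses $X$, so $\mu(M)=0$. It follows that $\mu(g_n)\rightarrow0$ whenever $g_n\downarrow0$ on $X$. By Daniell's theorem $\mu$ defines an element of $\Pc(X)$, and $\mu(f)+c(\mu)\le b$.

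Conversely, let $X$ have the representation property and let $\Sc$ satisfy \eqref{dense}. Every $f\in C_b(X)$ has a bounded continuous extension $\tilde f$ to some $G$ in which $X$ is dense, see \cite[3.8]{Kechris}. Put
$$u(f)=\inf\{\mu(\tilde f)\mid\mu\in\Sc^G\}.$$
The map $\mu\mapsto\mu(\tilde f)$ is continuous on $\Sc^G$. By \eqref{dense} the infimum does not change when $G$ is made smaller. So $u$ is well defined and coherent.

Let $f_n\downarrow f$, and choose a $G$ to which all these functions extend. The set where $\tilde f_n\downarrow\tilde f$ is again a $G_\delta$ set containing $X$. Computing on this set and exchanging two infima gives $u(f_n)\downarrow u(f)$. Hence there is $\mu\in\Pc(X)$ with $\mu\ge u$. As a measure on $K$ it satisfies $\mu^*(X)=1$, and $\mu(g)\ge\min_{\nu\in\Sc}\nu(g)$ for all $g\in C(K)$. The separation theorem gives $\mu\in\Sc$.\qed

\begin{proposition}\label{bernstein}
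If every compact subset of $K\setminus X$ is countable, then $X$ has the representation property.
\end{proposition}
{\bf Proof } Let $\Sc$ satisfy \eqref{dense}. It is enough to find an element of $\Sc$ with no atoms outside $X$. Let $D$ be the set of $x\in K$ for which $\{\mu\in\Sc\mid\mu(\{x\})>0\}$ is not meagre in $\Sc$. Taking $G=K\setminus\{y\}$ in \eqref{dense}, for $y\notin X$, shows that $D\subset X$. If $x\in D$, then $\mu(\{x\})\ge1/n$ on a nonempty basic open subset of $\Sc$, for some $n$. Only finitely many $x$ can share the same $n$ and the same basic set, so $D$ is countable.

If $\Sc$ is a single measure, its atoms lie in $D$. Otherwise the convex set $\Sc$ has no isolated points. Let $R$ be the set of pairs in $\Sc\times\Sc$ that have a common atom outside $D$. It is analytic and has meagre sections, so it is meagre by the Kuratowski--Ulam theorem. By Mycielski's theorem \cite[19.1]{Kechris} there is a Cantor set $C\subset\Sc$ such that no pair of distinct elements of $C$ is in $R$. The barycentre of an atomless probability on $C$ lies in $\Sc$ and has no atoms outside $D$.\qed

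\begin{remark}{\rm
Let $X\subset[0,1]$ be a Bernstein set, that is, neither $X$ nor its complement contains an uncountable compact set. Then $X$ is not Polish, but it has the representation property by Proposition \ref{bernstein}. In particular it satisfies (Z). Lebesgue outer measure induces a probability on $X$ that is not Radon. Its integral is a linear utility function for which (2) of Theorem \ref{main} fails. So the implication (1)$\Rightarrow$(2) is false without $K$-analyticity.
}\end{remark}

For sigma additive measures we obtain the corresponding statement under an extra axiom.

\begin{proposition}
Assume the continuum hypothesis. There is a separable metrisable hereditarily Baire space without the representation property.
\end{proposition}
{\bf Proof } List the atomless probabilities on $[0,1]$ as $(\nu_\alpha)_{\alpha<\omega_1}$. List the nonempty countable subsets of $[0,1]$ without isolated points as $(Q_\alpha)_{\alpha<\omega_1}$, each one occurring uncountably often. We build disjoint sets $X_1,X_2$, starting from two disjoint countable dense sets.

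At stage $\alpha$ the points chosen so far form a countable set $P_\alpha$, which is contained in the $G_\delta$ sets $H_\xi$, $\xi<\alpha$, chosen earlier. Take a $\nu_\alpha$-null $G_\delta$ set $H_\alpha\supset P_\alpha$. If $Q_\alpha$ lies in the part of $X_i$ built so far, add to $X_i$ a point of $\overline{Q_\alpha}\cap\bigcap_{\xi\le\alpha}H_\xi$ that is not in $P_\alpha$. Such a point exists, because this intersection is a dense $G_\delta$ subset of the perfect set $\overline{Q_\alpha}$.

No nonempty countable subset of $X_i$ without isolated points is closed in $X_i$. So $X_i$ is hereditarily Baire, and the same holds for
$$X=(X_1\times\{1\})\cup(X_2\times\{2\})\subset K=[0,1]\times\{1,2\}.$$
Let $\Sc$ consist of the products of a probability $\nu$ on $[0,1]$ with the uniform distribution on $\{1,2\}$. By Baire's theorem each $G\supset X$ contains a set $\{a\}\times\{1,2\}$, so $\Sc^G\neq\emptyset$. If an element of $\Sc$ gave outer measure one to $X$, we would have $\nu^*(X_1)=\nu^*(X_2)=1$. Since $X_1\cap X_2=\emptyset$, the measure $\nu$ would be atomless, say $\nu=\nu_\alpha$. But $X_1\subset H_\alpha$ is $\nu_\alpha$-null. Now apply Theorem \ref{metric} (3).\qed

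\medskip
Provided ZFC is consistent, it therefore cannot prove the converse of Theorem \ref{metric} (1). We do not know whether a counterexample exists in ZFC alone.

\end{document}
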